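\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\pen}{\mathrm{pen}}

\begin{document}

\title{Minimax Risk Inflation in Gaussian Regression Models with Unknown Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the effect of an unknown error variance on the minimax risk inflation in a linear regression model with $k$ regressors and $m=n-k$ error degrees of freedom. For every design matrix of full column rank, the minimax risk inflation is shown to equal, to first order, the larger of its known-variance value and $\kappa_m k^{2/(m+2)}$. The constant $\kappa_m$ does not depend on the design, solves a one-dimensional variational problem, and converges to $e$ as $m\rightarrow\infty$. For orthogonal designs it follows that the classical value $2\log k$ can be retained with about $2\log k/\log\log k$ degrees of freedom, and not with fewer. Thresholding based on the usual variance estimator needs $m/\log k\rightarrow\infty$. We also show that, at sparse parameters, the risk of an arbitrary known-variance estimator can be nearly matched without knowing the variance, even if $k>n$.
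\end{abstract}

\section{Introduction}

We ask how closely an estimator in a Gaussian regression model can follow an oracle that knows the best subset of the $k$ regressors, when the error variance is unknown. The usual measure of closeness is the worst-case ratio of the estimator's prediction risk to that of the oracle. It was introduced by Foster and George (1994), who called it risk inflation, and by Donoho and Johnstone (1994). For known variance its minimax value is asymptotic to $2\log k$ if the design is orthogonal. For any design it is at most of order $\log k$ (Foster and George (1994), Birg\'e and Massart (2001), Leung and Barron (2006)).

Less is known if the variance has to be estimated. Baraud, Giraud and Huet (2009) obtain oracle inequalities, up to a multiplicative constant, over models whose dimension and complexity are at most a fixed fraction of the sample size $n$. Their general risk bound also applies to larger models, but with rapidly growing penalties and without a matching minimax lower bound. Giraud (2008) mixes least-squares estimators; his general oracle inequality requires the number $m=n-k$ of error degrees of freedom to exceed a multiple of $\log n$. Verzelen (2012) finds minimax rates over sparse parameters and shows that, for certain designs with $k\geq n$, simultaneous adaptation to sparsity and variance is impossible. The survey by Giraud, Huet and Verzelen (2012) asks whether one can do as well without knowing the variance as with it, and reports answers at the level of rates. To the best of our knowledge the minimax risk inflation under unknown variance has remained undetermined. In particular, it has not been known how many degrees of freedom are needed to retain the known-variance value.

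The present paper settles these questions for all designs of full column rank. Write $\RI(X)$ and $\RI_0(X)$ for the minimax risk inflation of the design $X$ with unknown and with known variance. We prove that
\begin{equation}
\RI(X)\sim\max\left\{\RI_0(X),\ \kappa_m k^{2/(m+2)}\right\} \label{intro}
\end{equation}
along every sequence of designs for which the right-hand side diverges. No condition is placed on the correlations between the regressors or on the behavior of $m$. Here $1/4\leq\kappa_m<e$ and $\kappa_m\rightarrow e$. The second term in (\ref{intro}) has a simple source. Pure noise cannot be told from a dense signal with little noise, except through the residual sum of squares. The point of (\ref{intro}) is that this is the only obstacle caused by the unknown variance, down to the leading constant.

Our findings are, in brief:
\begin{itemize}
\item The cost of an unknown variance depends on the design only through $k$ and $m$. It combines with the cost of variable selection as a maximum, and not as a sum or a product.
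\item For orthogonal designs the value $2\log k$ survives down to $m\approx 2\log k/\log\log k$. For fixed $m$ the minimax risk inflation is a power of $k$.
\item Hard- and soft-thresholding with the usual variance estimator are not asymptotically minimax if $m\rightarrow\infty$ and $m=O(\log k)$, whatever nonrandom tuning is used.
\item At sufficiently sparse parameters no error degrees of freedom are needed. Any known-variance risk bound carries over with a factor $1+\varepsilon$ and an explicit remainder.
\end{itemize}

Section \ref{model} fixes the model and the risk criterion. Sparse parameters are treated in Section \ref{sparse}, and the minimax risk inflation in Section \ref{main}. Section \ref{prfs} contains the proofs, except for a lemma on variance estimation that is given in the Appendix.

\section{The Model and the Risk Criterion\label{model}}

Let $Y=X\theta+u$, where $X$ is a nonrandom $n\times k$ matrix, $\theta\in\mathbb{R}^k$, and $u\sim N(0,\sigma^2I_n)$ with $0<\sigma<\infty$. Unless stated otherwise, $X$ has rank $k\geq1$ and $m=n-k\geq1$. The loss of an estimator $\hat\theta$ is $\Vert X(\hat\theta-\theta)\Vert^2$, where $\Vert\cdot\Vert$ is the Euclidean norm.

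Let the columns of $O$ form an orthonormal basis of the column space of $X$. Put $y=O'Y$, $\mu=O'X\theta$, and $S=\Vert Y-OO'Y\Vert$. Then
\begin{equation}
y=\mu+\sigma Z,\qquad S=\sigma\chi, \label{canon}
\end{equation}
where $Z\sim N(0,I_k)$ is independent of $\chi\geq0$, and $\chi^2$ is chi-square distributed with $m$ degrees of freedom. The pair $(y,S)$ is sufficient and the loss is convex. We may therefore restrict attention to estimators $\hat\mu(y,S)$ of $\mu\in\mathbb{R}^k$, with loss $\Vert\hat\mu-\mu\Vert^2$.

For $M\subseteq\{1,\ldots,k\}$ let $V_M$ be the span of the columns of $O'X$ indexed by $M$, and let $P_M$ be the orthogonal projection onto $V_M$. Least squares in the submodel $M$ has risk $\Vert\mu-P_M\mu\Vert^2+|M|\sigma^2$. The two customary benchmarks are
\[
r(\mu,\sigma)=1+\min_M\left\{\sigma^{-2}\Vert\mu-P_M\mu\Vert^2+|M|\right\}
\qquad\text{and}\qquad 1+\#\{i:\theta_i\neq0\}.
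\]
The first is that of Donoho and Johnstone (1994). The second is that of Foster and George (1994), up to the treatment of the intercept. \emph{Throughout, $b(\mu,\sigma)$ denotes either one of them.} We use only that $r\leq b\leq k+1$, that $b(0,\sigma)=1$, that $b(\mu,\sigma)=b(\mu/\sigma,1)$, and that $b$ is nonincreasing in $\sigma$.

The risk inflation of an estimator $\hat\mu$ is
\[
\sup_{\mu\in\mathbb{R}^k,\ 0<\sigma<\infty}\ \frac{E_{\mu,\sigma}\Vert\hat\mu-\mu\Vert^2}{\sigma^2b(\mu,\sigma)}.
\]
Its infimum over all estimators is denoted by $\RI(X)$. The infimum over estimators that may also use $\sigma$ is denoted by $\RI_0(X)$. The least-squares estimator $y$ shows that $\RI_0(X)\leq\RI(X)\leq k$. We write $a_k\sim b_k$ if $a_k/b_k\rightarrow1$.

\section{Sparse Parameters\label{sparse}}

The result of this section makes no use of $S$ and holds in a more general setting. Let $y=\mu+\sigma Z$ with $Z\sim N(0,I_N)$. Let $(V_M)$ be a finite family of linear subspaces of $\mathbb{R}^N$, with orthogonal projections $P_M$ and weights $H(M)$ satisfying
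\begin{equation}
H(M)\geq\dim V_M,\qquad\sum_Me^{-H(M)}\leq2. \label{weights}
\end{equation}
The family is assumed to contain $\{0\}$ with weight $0$. We measure the complexity of $(\mu,\sigma)$ by
\[
h=h(\mu,\sigma)=1+\min_M\left\{\sigma^{-2}\Vert\mu-P_M\mu\Vert^2+H(M)\right\}.
\]
For the subsets of $k$ regressors we always take $H(M)=|M|\log(e^2k/|M|)$, with $H(\emptyset)=0$. This satisfies (\ref{weights}) because $\binom kd\leq(ek/d)^d$.

A known-variance estimator is a measurable map $\delta:\mathbb{R}^N\times(0,\infty)\rightarrow\mathbb{R}^N$ whose second argument is the variance. No smoothness is required.

\begin{theorem}\label{transfer}
For every $\varepsilon>0$ there are constants $c>0$ and $C<\infty$, depending only on $\varepsilon$, with the following property. For every $N$, every family as above, and every known-variance estimator $\delta$, there exists an estimator $\tilde\mu=\tilde\mu(y)$ such that
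\[
E_{\mu,\sigma}\Vert\tilde\mu-\mu\Vert^2\leq(1+\varepsilon)\sup_{\sigma^2\leq v\leq(1+\varepsilon)\sigma^2}E_{\mu,\sqrt v}\Vert\delta(y,v)-\mu\Vert^2+C\sigma^2\left(1+\frac{h^2}{N}\right)
\]
for all $(\mu,\sigma)$ satisfying $h\leq cN$.
\end{theorem}

In the next corollary $X$ is an arbitrary $n\times k$ matrix, and $k>n$ is allowed. For $1\leq d\leq k$, let $\mathcal{M}(d)$ be the minimax value of $\sigma^{-2}E\Vert X(\hat\theta-\theta)\Vert^2$ over all $\sigma$ and all $\theta$ with at most $d$ nonzero components. Let $\mathcal{M}_0(d)$ be the corresponding value for known $\sigma$, and put $L=d\log(e^2k/d)$.

\begin{corollary}\label{sparsecor}
For every $\varepsilon>0$ there are constants $c>0$ and $C<\infty$, depending only on $\varepsilon$, such that $L\leq cn$ implies
\[
\mathcal{M}_0(d)\leq\mathcal{M}(d)\leq(1+\varepsilon)\mathcal{M}_0(d)+C(1+L^2/n).
\]
In particular, $\mathcal{M}(d)\sim\mathcal{M}_0(d)$ in each of the following cases:

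(a) $L\rightarrow\infty$, $L=o(n)$, and $\mathcal{M}_0(d)/L$ is bounded away from zero.

(b) $\operatorname{rank}(X)\geq d\rightarrow\infty$ and $d\log^2(e^2k/d)=o(n)$.
\end{corollary}

Part (b) says that the exact minimax constant is unaffected by an unknown variance for every design, including designs for which that constant has never been computed.

\section{The Minimax Risk Inflation\label{main}}

\subsection{Known-Variance Case}

We need two published results. First, Leung and Barron (2006) show that for known $\sigma$ and any probability weights $\pi_M$ there is an estimator with risk at most
\[
\min_M\left\{\Vert\mu-P_M\mu\Vert^2+|M|\sigma^2+4\sigma^2\log(1/\pi_M)\right\}.
\]
The choice $\pi_M=k^{-|M|}(1+1/k)^{-k}$ gives, for every design,
\begin{equation}
\RI_0(X)\leq4+4\log k. \label{LB}
\end{equation}
Second, if $X'X$ is diagonal and $b=r$, then Theorems 1 and 3 in Donoho and Johnstone (1994) give
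\begin{equation}
\RI_0(X)\sim2\log k\qquad\text{as }k\rightarrow\infty. \label{DJ}
\end{equation}

\subsection{Unknown-Variance Case}

The density of $\chi$ is $c_ms^{m-1}e^{-s^2/2}$ for $s>0$, where $c_m=2^{1-m/2}/\Gamma(m/2)$. For a measurable function $\psi:(0,\infty)\rightarrow[0,1]$ put
\[
A(\psi)=c_m\int_0^\infty(1-\psi(s))^2s^{m-1}ds,\qquad B(\psi)=\sup_{\tau>0}\tau^{-2}E\psi(\tau\chi)^2.
\]
Define
\[
\kappa_m=\inf_\psi A(\psi)^{2/(m+2)}B(\psi)^{m/(m+2)},\qquad K=K(k,m)=\kappa_mk^{2/(m+2)},
\]
where the infimum extends over all $\psi$ for which $A(\psi)$ and $B(\psi)$ are finite.

\begin{proposition}\label{kappa}
We have $1/4\leq\kappa_m\leq e^{m/(m+2)}$ for every $m\geq1$, and $\kappa_m\rightarrow e$ as $m\rightarrow\infty$.
\end{proposition}

Our main result is the following pair of finite-sample bounds.

\begin{theorem}\label{mainthm}
Let $X$ be any $n\times k$ matrix of rank $k$, and let $m=n-k\geq1$.

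(a) We have $\RI(X)\geq\RI_0(X)$ and $\sqrt{\RI(X)}\geq\sqrt K-7/2$.

(b) For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, such that
\[
\RI(X)\leq(1+\varepsilon)\max\{\RI_0(X),K\}+C.
\]

Consequently, (\ref{intro}) holds along every sequence of designs for which $\max\{\RI_0(X),K\}\rightarrow\infty$. If this maximum stays bounded, so does $\RI(X)$.
\end{theorem}

If $K/\log k\rightarrow\infty$, the theorem and (\ref{LB}) give $\RI(X)\sim K$ uniformly over all designs. This covers fixed $m$, and more generally $m\leq(2-\gamma)\log k/\log\log k$ for any fixed $\gamma>0$. In this range the minimax risk inflation does not depend, to first order, on the correlations between the regressors. If instead $m\geq\log k$, then $K\leq e^3$, and $\RI(X)\sim\RI_0(X)$ whenever $\RI_0(X)\rightarrow\infty$.

\begin{remark}\normalfont
\emph{(Form of the optimal estimator)} The bound in Part (b) is attained by
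\[
\hat\mu=y+\psi(S/\rho)(\check\mu-y).
\]
Here $\check\mu$ is an estimator suited to sparse parameters and $\rho$ is an apparent noise level. Both are computed from $y$ alone. The residuals serve only to decide how far one may move away from least squares, and they never set a threshold. The estimator involves a search over all subsets and large constants, so we do not propose it for practical use. We have no closed form for $\kappa_m$ at fixed $m$.
\end{remark}

\begin{remark}\label{saturated}\normalfont
\emph{(Saturated models)} If $m=0$, then $\RI(X)=k$ exactly. This agrees with (\ref{intro}) if one sets $\kappa_0=1$.
\end{remark}

\subsection{Orthogonal Designs and Thresholding}

In this subsection $X'X$ is diagonal, $b=r$, and $O$ consists of the normalized columns of $X$.

\begin{corollary}\label{orth}
Let $k\rightarrow\infty$, and let $m=m(k)\geq1$ be arbitrary. Then
\[
\RI(X)\sim\max\left\{2\log k,\ \kappa_mk^{2/(m+2)}\right\}.
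\]
Moreover, $\RI(X)\sim2\log k$ holds if and only if
\[
\limsup_{k\rightarrow\infty}\left(\frac{2\log k}{m+2}-\log\log k\right)\leq\log2-1.
\]
\end{corollary}

We compare this with thresholding at $t\hat\sigma$, where $\hat\sigma=S/\sqrt m$ and $t=t(k,m)\geq0$ is nonrandom. The hard-, soft-, and adaptive soft-thresholding estimators (see P\"otscher and Schneider (2011)) all satisfy
\begin{equation}
(|y_i|-t\hat\sigma)_+\leq|\hat\mu_i|\leq|y_i|\,\mathbf{1}(|y_i|>t\hat\sigma),\qquad i=1,\ldots,k. \label{thr}
\end{equation}

\begin{proposition}\label{plugin}
Let $k\rightarrow\infty$ and $m\rightarrow\infty$. For any choice of $t$, an estimator satisfying (\ref{thr}) has risk inflation at least $(1-o(1))\,m\,(k^{2/(m+2)}-1)$.
\end{proposition}

The bound in the proposition is asymptotic to $2\log k$ only if $m/\log k\rightarrow\infty$. If $m=O(\log k)$, its ratio to $\RI(X)$ has limit inferior greater than $1$. If $m=o(\log k)$, the ratio diverges. In the range where $K$ determines $\RI(X)$, these estimators lose a factor of at least about $m/e$.

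\section{Proofs\label{prfs}}

The letter $C$ denotes finite constants that may change from line to line. In the proofs of Theorems \ref{transfer} and \ref{mainthm} they depend only on $\varepsilon$.

\subsection{Proofs for Section \protect\ref{sparse}}

We use the variance estimator
\begin{equation}
\tilde\sigma^2=\min\left\{\frac{\Vert y-P_My\Vert^2}{N-8H(M)}:\ 16H(M)\leq N\right\}, \label{sigmatilde}
\end{equation}
which is positive almost surely. It is the minimal value of a criterion of the type studied by Baraud, Giraud and Huet (2009). Its properties are collected in Lemma \ref{var} in the Appendix.

The proof also splits $y$ by adding and subtracting Gaussian noise. For known $\sigma$ this is a familiar device; see Nemirovski (2000), Tian and Taylor (2018), and Leiner et al.\ (2021). The additional work here is to control the effect of using $\tilde\sigma$, which is computed from the same $y$, on a completely arbitrary $\delta$.

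\bigskip

\noindent\textbf{Proof of Theorem \ref{transfer}: }Choose $0<\eta\leq\min(\varepsilon,1/20)$ so small that
\begin{equation}
\left(2\sqrt{\frac{1+\eta}{1-\eta}}-1\right)\frac{1+2\eta}{1-2\eta}\,e^{\eta^2/2}\leq1+\varepsilon, \label{eta}
\end{equation}
and put $c=\eta/32$.

\emph{Step 1: The estimator.} Let $W\sim N(0,I_N)$ be independent of $y$. For $a>0$ define
\[
y'=y+aW,\qquad y''=y-(\tilde\sigma^2/a)W,\qquad g=\eta a^2/\sqrt N.
\]
For $j=1,2,\ldots$ put $v_j=jg+2a^2$ and
\[
f_j=\int\delta(y'+aw,v_j)\,\phi_N(w)\,dw,
\]
where $\phi_N$ is the standard normal density on $\mathbb{R}^N$. We set $f_j=0$ if the integral does not converge absolutely. Let $\hat\jmath$ be the smallest minimizer of
\[
\Vert y''-f_j\Vert^2+\pen_j,\qquad\text{where }\ \pen_j=a^2(j-\tilde\sigma^2/g)^2.
\]
A minimizer exists because $\pen_j\rightarrow\infty$. Write $f(a)=f_{\hat\jmath}$.

Let $U$ be uniform on $[1,2]$ and independent of $(y,W)$. Project $f(\eta U\tilde\sigma)$ onto the closed ball with center $y$ and radius $2\sqrt N\tilde\sigma$. Define $\tilde\mu$ as the conditional expectation of this projection given $y$. By Jensen's inequality it suffices to bound the risk of the projection.

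Now fix $(\mu,\sigma)$ with $h\leq cN$. Let $\bar R$ denote the supremum appearing in the theorem, which we may assume to be finite. In Steps 2 and 3, $a$ is a \emph{nonrandom} element of
\[
J=\left[\eta\sqrt{1-\eta}\,\sigma,\ 2\eta\sqrt{1+\eta}\,\sigma\right].
\]

\emph{Step 2: One candidate is good.} Let $j_*=\lceil\sigma^2/g\rceil$, $v_*=v_{j_*}$, and $f_*=f_{j_*}$. Then
\[
\sigma^2\leq v_*\leq\sigma^2+3a^2\leq(1+\eta)\sigma^2.
\]
Furthermore, $v_*-\sigma^2-a^2=a^2(1+\gamma)$ for some $0\leq\gamma<\eta/\sqrt N$. Let $W'\sim N(0,a^2(1+\gamma)I_N)$ be independent of $y'$, so that $y'+W'\sim N(\mu,v_*I_N)$. Let $\ell$ be the density of $N(0,a^2I_N)$ with respect to the law of $W'$. A Gaussian integral gives
\[
E\ell(W')^2=\left(\frac{(1+\gamma)^2}{1+2\gamma}\right)^{N/2}\leq(1+\gamma^2)^{N/2}\leq e^{\eta^2/2}.
\]
By the Cauchy--Schwarz inequality the integral defining $f_*$ converges absolutely almost surely, and
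\[
f_*-\mu=E\left[(\delta(y'+W',v_*)-\mu)\,\ell(W')\mid y'\right].
\]
The same inequality yields
\begin{equation}
E\Vert f_*-\mu\Vert^2\leq e^{\eta^2/2}\,E\Vert\delta(y'+W',v_*)-\mu\Vert^2\leq e^{\eta^2/2}\bar R. \label{good}
\end{equation}

\emph{Step 3: Selection.} Write $y''=\mu+\xi+\zeta$, where
\[
\xi=\sigma Z-(\sigma^2/a)W,\qquad\zeta=a^{-1}(\sigma^2-\tilde\sigma^2)W.
\]
The vectors $\xi$ and $y'$ are jointly normal and uncorrelated, hence independent. The components of $\xi$ are independent with variance $\sigma^2(1+\sigma^2/a^2)\leq C\sigma^2$. Let $\xi_j=\langle\xi,f_j-f_*\rangle/\Vert f_j-f_*\Vert$, with $\xi_j=0$ if $f_j=f_*$. Since $a$ is nonrandom, every $f_j$ is a function of $y'$. Hence $E\xi_j^4\leq C\sigma^4$.

Put $D=\Vert f(a)-\mu\Vert$ and $D_*=\Vert f_*-\mu\Vert$. The definition of $\hat\jmath$ gives
\[
D^2\leq D_*^2+2\langle\xi+\zeta,f_{\hat\jmath}-f_*\rangle+\pen_{j_*}-\pen_{\hat\jmath}.
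\]
The inner product term is at most $2\eta(D^2+D_*^2)+(2/\eta)(\xi_{\hat\jmath}^2+\Vert\zeta\Vert^2)$. Also $a^2(\hat\jmath-j_*)^2\leq2\pen_{\hat\jmath}+2\pen_{j_*}$. Therefore
\begin{equation}
(1-2\eta)D^2\leq(1+2\eta)D_*^2+\frac2\eta\Vert\zeta\Vert^2+2\pen_{j_*}+\sum_{j\neq j_*}\left(\frac2\eta\xi_j^2-\frac{a^2(j-j_*)^2}{2}\right)_+. \label{basic}
\end{equation}
Since $(x-z)_+\leq x^2/z$ for $x\geq0$ and $z>0$, the sum has expectation at most $C\sigma^2$. Next,
\[
E\Vert\zeta\Vert^2=\frac{N}{a^2}E(\tilde\sigma^2-\sigma^2)^2,\qquad\pen_{j_*}\leq2a^2+\frac{2N}{\eta^2a^2}(\tilde\sigma^2-\sigma^2)^2.
\]
By Lemma \ref{var}(a), both $E\Vert\zeta\Vert^2$ and $E\pen_{j_*}$ are at most $C\sigma^2(1+h^2/N)$. Together with (\ref{good}) and (\ref{basic}) this shows that
\begin{equation}
\sup_{a\in J}E\Vert f(a)-\mu\Vert^2\leq\frac{1+2\eta}{1-2\eta}\,e^{\eta^2/2}\bar R+C\sigma^2(1+h^2/N). \label{fixeda}
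\end{equation}

\emph{Step 4: Random $a$.} Let $G$ be the event from Lemma \ref{var}(b), which is determined by $y$. Condition on $(y,W)$. On $G$ the variable $\eta U\tilde\sigma$ is concentrated on $J$, and its density is at most $(\eta\sqrt{1-\eta}\,\sigma)^{-1}$. Hence
\begin{align*}
E\left[\Vert f(\eta U\tilde\sigma)-\mu\Vert^2\mathbf{1}_G\right]&\leq\frac{1}{\eta\sqrt{1-\eta}\,\sigma}\int_JE\Vert f(a)-\mu\Vert^2da\\
&\leq(1+\varepsilon)\bar R+C\sigma^2(1+h^2/N),
\end{align*}
by (\ref{fixeda}) and (\ref{eta}). On $G$ we also have $\Vert y-\mu\Vert\leq2\sqrt N\tilde\sigma$. Thus $\mu$ lies in the ball, and projecting onto the ball cannot increase the loss.

On $G^c$ the loss of the projection is at most $8N\tilde\sigma^2+2\sigma^2\Vert Z\Vert^2$. By Lemma \ref{var} and the Cauchy--Schwarz inequality, this event contributes at most $CN\sigma^2P(G^c)^{1/2}\leq C\sigma^2$ to the risk. $\blacksquare$

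\bigskip

\noindent\textbf{Proof of Corollary \ref{sparsecor}: }The first inequality is obvious. For the second, take $N=n$, $y=Y$, $\mu=X\theta$, and let $V_M$ be spanned by the columns of $X$ indexed by $M$. Let $\delta_1$ be an estimator of $\mu$ whose maximal risk at $\sigma=1$ is at most $\mathcal{M}_0(d)+1$. Put $\delta(y,v)=\sqrt v\,\delta_1(y/\sqrt v)$. Its risk at variance $v$ is at most $v(\mathcal{M}_0(d)+1)$ on the whole parameter set, and on this set $h\leq1+L\leq2L$. Apply Theorem \ref{transfer}, project $\tilde\mu$ onto the column space of $X$, and rename the constants.

In both (a) and (b) we have $L=o(n)$ and $1+L^2/n=o(\mathcal{M}_0(d))$. For (b), note that $\mathcal{M}_0(d)\geq d$, because the parameter set contains a $d$-dimensional normal location model. $\blacksquare$

\subsection{Proofs for Section \protect\ref{main}}

The definitions of $A$ and $B$ and the form of the density of $\chi$ show that, for every $\tau>0$,
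\begin{equation}
E\psi(\tau\chi)^2\leq\tau^2B(\psi),\qquad E(1-\psi(\tau\chi))^2\leq\tau^{-m}A(\psi). \label{AB}
\end{equation}
Replacing $\psi(s)$ by $\psi(\lambda s)$ multiplies $A$ by $\lambda^{-m}$ and $B$ by $\lambda^2$. It therefore leaves $AB^{m/2}$ unchanged. Note that $\kappa_m^{(m+2)/2}=\inf AB^{m/2}$.

\bigskip

\noindent\textbf{Proof of Proposition \ref{kappa}: }For $\psi(s)=\mathbf{1}(s>1)$ we have $A=2^{-m/2}/\Gamma(m/2+1)$, and $B\leq m$ by Markov's inequality. Since $\Gamma(x+1)\geq x^xe^{-x}$, this gives $AB^{m/2}\leq e^{m/2}$, which is the upper bound.

Now let $\psi$ be arbitrary with $A$ and $B$ finite. Then $B>0$, since otherwise $\psi=0$ almost everywhere and $A=\infty$. Let $0<\beta<1$ and $0<\gamma\leq1$, and put $\tau^2=\beta/B$. Then $E\psi(\tau\chi)^2\leq\beta$, and so
\[
(1-\sqrt\beta)^2\leq E(1-\psi(\tau\chi))^2\leq P\left(\chi^2<(1-\gamma)m\right)+\tau^{-m}e^{-(1-\gamma)m/2}A.
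\]
Consequently,
\[
AB^{m/2}\geq(\beta e^{1-\gamma})^{m/2}\left[(1-\sqrt\beta)^2-P\left(\chi^2<(1-\gamma)m\right)\right].
\]
The choice $\gamma=1$ and $\beta=1/4$ gives $\kappa_m\geq1/4$. For fixed $\beta$ and $\gamma$ the probability tends to zero as $m\rightarrow\infty$, so $\liminf\kappa_m\geq\beta e^{1-\gamma}$. Let $\beta\rightarrow1$ and $\gamma\rightarrow0$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{mainthm}(a): }Only the second inequality needs proof. We use a Gaussian prior that imitates noise, as in Baraud (2004) and Verzelen (2012), here for all noise levels at once.

Let $\hat\mu$ have risk inflation $R$. Since $\RI(X)\leq k$, we may assume $R\leq k$. For $y\sim N(0,I_k)$ define
\[
\psi(s)=1-k^{-1}E\langle\hat\mu(y,s),y\rangle.
\]
This is well defined for almost all $s$, because the risk at $(\mu,\sigma)=(0,1)$ is finite. For every real $x$ the Cauchy--Schwarz inequality gives
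\begin{equation}
E\Vert\hat\mu(y,s)-xy\Vert^2\geq k(1-\psi(s)-x)^2. \label{CS}
\end{equation}
At $(\mu,\sigma)=(0,1)$ we have $b=1$. Hence (\ref{CS}) with $x=0$ yields
\begin{equation}
kE(1-\psi(\chi))^2\leq R. \label{null}
\end{equation}

Next let $\sigma=\tau\in(0,1)$, and draw $\mu$ from $N(0,(1-\tau^2)I_k)$. Then $y\sim N(0,I_k)$ is independent of $S=\tau\chi$, and $E[\mu\mid y,S]=(1-\tau^2)y$. The average risk is therefore at least $E\Vert\hat\mu-(1-\tau^2)y\Vert^2$. It is at most $R(k+1)\tau^2$, because $b\leq k+1$. By (\ref{CS}),
\begin{equation}
kE(\psi(\tau\chi)-\tau^2)^2\leq R(k+1)\tau^2. \label{alt}
\end{equation}
Put $q=\sqrt{R+1}+1$. Since $R\leq k$, the triangle inequality gives $E\psi(\tau\chi)^2\leq q^2\tau^2$. Truncating $\psi$ to $[0,1]$ preserves this bound and (\ref{null}). After truncation the bound holds trivially for $\tau\geq1$ as well.

Finally, redefine $\psi(s)=1$ for $s^2>m/q$. By (\ref{null}) and Markov's inequality, the resulting function satisfies
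\[
kA(\psi)\leq e^{m/(2q)}R,\qquad B(\psi)\leq q^2+q.
\]
Using $R\leq q^2+q$ and $e^{1/q}\leq1+2/q$, we obtain
\[
K\leq(kA(\psi))^{2/(m+2)}B(\psi)^{m/(m+2)}\leq e^{1/q}(q^2+q)\leq(q+3/2)^2.
\]
Thus $\sqrt K\leq\sqrt R+7/2$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Remark \ref{saturated}: }If $m=0$, the quantity $\psi$ in the preceding proof is a constant. Letting $\tau\rightarrow0$ in (\ref{alt}) shows that $\psi=0$. Then (\ref{null}) gives $R\geq k$, and least squares attains this value. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{mainthm}(b): }Let $0<\varepsilon<1/2$. We use Section \ref{sparse} with $N=k$ and the family of all submodels.

\emph{The estimator.} Let $\delta_1$ be an estimator whose risk at $\sigma=1$ is at most $(\RI_0(X)+1)\,b(\mu,1)$ for all $\mu$. Put $\delta(y,v)=\sqrt v\,\delta_1(y/\sqrt v)$, and let $\tilde\mu$ be the estimator provided by Theorem \ref{transfer}. With $\tilde\sigma$ as in (\ref{sigmatilde}), define
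\[
\bar\sigma^2=\frac{\Gamma_0}{k}\min_{|M|\leq(1-\varepsilon)k}\Vert y-P_My\Vert^2,\qquad\Gamma_0=2e^{6/\varepsilon},\qquad\rho=\min\{(1+\varepsilon)\tilde\sigma,\bar\sigma\}.
\]
Let $\check\mu$ be the projection of $\tilde\mu$ onto the closed ball with center $y$ and radius $\rho\sqrt k$. [Restricting the distance from $y$ is akin to the limited translation rules of Efron and Morris (1971).] Both $\check\mu$ and $\rho$ are functions of $y$, and $\rho>0$ almost surely.

By the definition of $K$ and the scaling property, there is a $\psi_1$ with $kA(\psi_1)=B(\psi_1)\leq(1+\varepsilon)K$. Put $\psi(s)=\psi_1((1+\varepsilon)^3s)$, so that
\begin{equation}
kA(\psi)\leq(1+\varepsilon)^{1-3m}K,\qquad B(\psi)\leq(1+\varepsilon)^7K. \label{psi}
\end{equation}
Our estimator is
\[
\hat\mu=y+\psi(S/\rho)(\check\mu-y).
\]
It always satisfies
\begin{equation}
\Vert\hat\mu-\mu\Vert\leq\sigma\Vert Z\Vert+\psi(S/\rho)\,\rho\sqrt k. \label{crude}
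\end{equation}
Since $S$ is independent of $y$, we can apply (\ref{AB}) conditionally on $y$, with $\tau=\sigma/\rho$. [Averaging over the law of $S/\sigma$ in this way is also how P\"otscher and Schneider (2011) treat thresholding with estimated variance.]

Fix $(\mu,\sigma)$, write $r=r(\mu,\sigma)$ and $b=b(\mu,\sigma)$, and put
\[
Q=E\Vert\hat\mu-\mu\Vert^2/(\sigma^2b).
\]
Let $M_*$ attain the minimum in the definition of $r$. With $c$ from Theorem \ref{transfer}, choose $c_1\in(0,1/2)$ so small that $x\log(e^3/x)\leq\min(c,\varepsilon/64)$ for $0<x\leq c_1$. We distinguish three cases.

\emph{Case 1: $r\geq(1-\varepsilon)k$.} By (\ref{AB}), $E[\rho^2\psi(S/\rho)^2]\leq\sigma^2B(\psi)$. Then (\ref{crude}), (\ref{psi}), and $b\geq r$ give
\begin{equation}
\sqrt Q\leq(1-\varepsilon)^{-1/2}\left(1+(1+\varepsilon)^{7/2}\sqrt K\right). \label{case1}
\end{equation}

\emph{Case 2: $c_1k\leq r<(1-\varepsilon)k$.} Here $|M_*|\leq(1-\varepsilon)k$ and $E\Vert y-P_{M_*}y\Vert^2\leq2k\sigma^2$. Hence $E\rho^2\leq2\Gamma_0\sigma^2$. By (\ref{crude}),
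\[
Q\leq(2+4\Gamma_0)/c_1\leq C.
\]

\emph{Case 3: $r<c_1k$.} We have $|M_*|\leq r$, and $x\log(e^2k/x)$ is increasing on $(0,k]$. Therefore $h\leq r\log(e^3k/r)$. It follows that $h\leq\min(c,\varepsilon/64)\,k$. It also follows that $h^2/k\leq9r$, since $x\log^2(e^3/x)\leq9$ on $(0,1]$. Because $b$ is nonincreasing in $\sigma$, Theorem \ref{transfer} gives
\begin{equation}
E\Vert\tilde\mu-\mu\Vert^2\leq\sigma^2b\left[(1+\varepsilon)^2\RI_0(X)+C\right]. \label{pilot}
\end{equation}

For $|M|\leq(1-\varepsilon)k$, the variable $T_M=\sigma^{-2}\Vert y-P_My\Vert^2$ is noncentral chi-square with at least $\varepsilon k$ degrees of freedom. Thus $Ee^{-\lambda T_M}\leq(1+2\lambda)^{-\varepsilon k/2}$ for $\lambda>0$. Taking $\lambda=\Gamma_0/4$ and summing over $M$, we get
\[
P(\bar\sigma<2\sigma)\leq2^ke^k(1+\Gamma_0/2)^{-\varepsilon k/2}\leq e^{-k}.
\]
Let $G$ be the event from Lemma \ref{var}(b) with $\eta=\varepsilon/2$, and put $G_1=G\cap\{\bar\sigma\geq2\sigma\}$. This event is determined by $y$, and $P(G_1^c)\leq C/k^2$. Since $(1+\varepsilon)^2(1-\varepsilon/2)\geq1+\varepsilon/2$, on $G_1$ we have
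\[
\sqrt{1+\varepsilon/2}\;\sigma\leq\rho\leq(1+\varepsilon)^2\sigma,\qquad\Vert y-\mu\Vert\leq\rho\sqrt k.
\]
In particular $\Vert\check\mu-\mu\Vert\leq\Vert\tilde\mu-\mu\Vert$ on $G_1$. Now
\[
\hat\mu-\mu=\psi(S/\rho)(\check\mu-\mu)+(1-\psi(S/\rho))\,\sigma Z.
\]
For the last term, (\ref{AB}) and (\ref{psi}) give
\[
E\left[(1-\psi(S/\rho))^2\sigma^2\Vert Z\Vert^2\mathbf{1}_{G_1}\right]\leq(1+\varepsilon)^{2m}kA(\psi)\,\sigma^2\leq(1+\varepsilon)^{1-m}K\sigma^2.
\]
On $G_1^c$ the loss is at most $2\sigma^2\Vert Z\Vert^2+2(1+\varepsilon)^2k\tilde\sigma^2$, by (\ref{crude}). Lemma \ref{var}(a) and the Cauchy--Schwarz inequality show that this event contributes at most $C\sigma^2$ to the risk. Combining these bounds with (\ref{pilot}) and $b\geq1$, we obtain from Minkowski's inequality
\begin{equation}
\sqrt Q\leq(1+\varepsilon)\sqrt{\RI_0(X)}+\sqrt{(1+\varepsilon)^{1-m}K}+C. \label{case3}
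\end{equation}

One of the two leading terms in (\ref{case3}) is always negligible. To see this, let $m_0$ be the smallest integer with $(1+\varepsilon)^{1-m_0}\leq\varepsilon^2$. If $m\geq m_0$, the second term is at most $\varepsilon\sqrt K$. If $m<m_0$, then $K\geq k^{2/(m_0+2)}/4$ by Proposition \ref{kappa}, and (\ref{LB}) gives $\sqrt{\RI_0(X)}\leq\varepsilon\sqrt K+C$. In either event
\[
\sqrt Q\leq(1+2\varepsilon)\sqrt{\max\{\RI_0(X),K\}}+C.
\]

Together with (\ref{case1}) and Case 2, this shows that for all $(\mu,\sigma)$
\[
\sqrt Q\leq(1-\varepsilon)^{-1/2}(1+\varepsilon)^{7/2}\sqrt{\max\{\RI_0(X),K\}}+C.
\]
Square this inequality, use $(x+z)^2\leq(1+\varepsilon)x^2+(1+1/\varepsilon)z^2$, and rename $\varepsilon$. This proves (b). The final assertions of the theorem follow from (a) and (b). $\blacksquare$

\bigskip

\noindent\textbf{Proof of Corollary \ref{orth}: }The first claim follows from Theorem \ref{mainthm} and (\ref{DJ}). Put $x_k=2\log k/(m+2)-\log\log k$, so that $K/(2\log k)=\kappa_me^{x_k}/2$. Along subsequences on which $m$ is bounded, this ratio and $x_k$ both diverge. Along subsequences on which $m\rightarrow\infty$, we have $\kappa_m\rightarrow e$. Hence $\limsup K/(2\log k)\leq1$ if and only if $\limsup x_k\leq\log2-1$. $\blacksquare$

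\bigskip

\noindent\textbf{Proof of Proposition \ref{plugin}: }Let $R$ be the risk inflation of the estimator, take $\sigma=1$, and fix $0<\gamma<1$. Put
\[
x=k^{2/(m+2)},\qquad w=m(1-1/x).
\]
The asserted bound is $xw$. We have $w\rightarrow\infty$, since $1-1/x\geq\min(1,\log x)/2$ and both $m$ and $m\log x$ diverge. It suffices to consider subsequences along which $R\leq xw$.

First take $\mu=0$, and let $\phi$ be the standard normal density. We use $P(Z_1>z)\geq\phi(z+1)$ for $z\geq0$, and $(z+2)^2\leq(1+\gamma)z^2+4(1+1/\gamma)$. By (\ref{thr}) and the independence of $Z_1$ and $\hat\sigma$,
\[
R\geq kP(Z_1>t\hat\sigma+1)\geq kE\phi(t\hat\sigma+2)\geq c_\gamma k\left(1+(1+\gamma)t^2/m\right)^{-m/2},
\]
where $c_\gamma>0$ depends only on $\gamma$. Since $k=x^{1+m/2}$ and $R\leq xw$, this implies
\[
1+(1+\gamma)t^2/m\geq x(c_\gamma/w)^{2/m}\geq x\left(1-\frac2m\log\frac{w}{c_\gamma}\right).
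\]
Equivalently,
\[
(1+\gamma)t^2\geq xw\left(1-\frac2w\log\frac{w}{c_\gamma}\right)=(1-o(1))\,xw.
\]
In particular, $t\rightarrow\infty$.

Next let every component of $\mu$ equal $(1-\gamma)t$. Since $t\rightarrow\infty$ and $\hat\sigma\rightarrow1$ in probability, (\ref{thr}) shows that $P(\hat\mu_i=0)\rightarrow1$, uniformly in $i$. As $b\leq k+1$, we obtain
\[
R\geq(1-o(1))(1-\gamma)^2t^2\geq(1-o(1))\frac{(1-\gamma)^2}{1+\gamma}\,xw.
\]
Let $\gamma\rightarrow0$. $\blacksquare$

\section{References}

\quad\ Baraud, Y. (2004): Confidence balls in Gaussian regression. \emph{Annals of Statistics} 32, 528--551.

Baraud, Y., Giraud, C. \& S. Huet (2009): Gaussian model selection with an unknown variance. \emph{Annals of Statistics} 37, 630--672.

Birg\'e, L. \& P. Massart (2001): Gaussian model selection. \emph{Journal of the European Mathematical Society} 3, 203--268.

Donoho, D.~L. \& I.~M. Johnstone (1994): Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 425--455.

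Efron, B. \& C. Morris (1971): Limiting the risk of Bayes and empirical Bayes estimators, Part I: The Bayes case. \emph{Journal of the American Statistical Association} 66, 807--815.

Foster, D.~P. \& E.~I. George (1994): The risk inflation criterion for multiple regression. \emph{Annals of Statistics} 22, 1947--1975.

Giraud, C. (2008): Mixing least-squares estimators when the variance is unknown. \emph{Bernoulli} 14, 1089--1107.

Giraud, C., Huet, S. \& N. Verzelen (2012): High-dimensional regression with unknown variance. \emph{Statistical Science} 27, 500--518.

Leiner, J., Duan, B., Wasserman, L. \& A. Ramdas (2021): Data fission: splitting a single data point. arXiv:2112.11079.

Leung, G. \& A.~R. Barron (2006): Information theory and mixing least-squares regressions. \emph{IEEE Transactions on Information Theory} 52, 3396--3410.

Nemirovski, A. (2000): Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Mathematics 1738, Springer, Berlin.

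P\"otscher, B.~M. \& U. Schneider (2011): Distributional results for thresholding estimators in high-dimensional Gaussian regression models. \emph{Electronic Journal of Statistics} 5, 1876--1934.

Tian, X. \& J. Taylor (2018): Selective inference with a randomized response. \emph{Annals of Statistics} 46, 679--710.

Verzelen, N. (2012): Minimax risks for sparse regressions: ultra-high dimensional phenomenons. \emph{Electronic Journal of Statistics} 6, 38--90.

\appendix

\section{Appendix}

The setting is that of Section \ref{sparse}, and $\tilde\sigma$ is defined by (\ref{sigmatilde}).

\begin{lemma}\label{var}
Let $0<\eta\leq1/2$, and suppose that $h\leq\eta N/32$. There is an absolute constant $C$ such that the following holds.

(a) $E(\tilde\sigma^2/\sigma^2-1)^2\leq C(1/N+h^2/N^2)$. In particular, $E\tilde\sigma^4\leq C\sigma^4$.

(b) There is an event $G$, determined by $y$ and the parameters, such that $P(G^c)\leq C\eta^{-4}N^{-2}$ and, on $G$,
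\[
|\tilde\sigma^2/\sigma^2-1|\leq\eta,\qquad\Vert Z\Vert^2\leq(1+\eta)N.
\]
\end{lemma}

\noindent\textbf{Proof. }Let $P_M'$ be the orthogonal projection onto the span of $V_M$ and $\mu$. Put
\[
\Delta=\Vert Z\Vert^2-N,\qquad\Lambda=\max_M\left(\Vert P_M'Z\Vert^2-8H(M)\right)_+.
\]
Since $P_M'$ has rank at most $H(M)+1$, (\ref{weights}) gives
\[
Ee^{\Lambda/4}\leq1+\sum_M2^{(H(M)+1)/2}e^{-2H(M)}\leq4.
\]
For every $M$ we have
\[
\Vert y-P_My\Vert^2\geq\Vert y-P_M'y\Vert^2=\sigma^2\left(\Vert Z\Vert^2-\Vert P_M'Z\Vert^2\right)\geq\sigma^2\left(N-8H(M)+\Delta-\Lambda\right).
\]
The denominators in (\ref{sigmatilde}) are at least $N/2$. Hence
\[
\tilde\sigma^2/\sigma^2\geq1-2(|\Delta|+\Lambda)/N.
\]

For the opposite bound, let $M$ attain the minimum in the definition of $h$. Then $16H(M)\leq N$, so $M$ takes part in (\ref{sigmatilde}). Put $\beta=\Vert\mu-P_M\mu\Vert/\sigma$. Let $\xi$ be the coordinate of $Z$ in the direction of $\mu-P_M\mu$, with $\xi=0$ if $\beta=0$. Then
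\[
\sigma^{-2}\Vert y-P_My\Vert^2\leq\Vert Z\Vert^2+2\beta\xi+\beta^2\leq N+\Delta+\xi^2+2\beta^2.
\]
Since $2\beta^2+8H(M)\leq8h$, it follows that
\[
\tilde\sigma^2/\sigma^2\leq1+2(|\Delta|+\xi^2+8h)/N.
\]

With $T=|\Delta|+\Lambda+\xi^2$ we have thus shown that
\[
|\tilde\sigma^2/\sigma^2-1|\leq2(T+8h)/N.
\]
Moreover, $ET^2\leq CN$ and $ET^4\leq CN^2$. The first of these moment bounds gives (a). For (b), take $G=\{T\leq\eta N/4\}$ and apply Markov's inequality to $T^4$. $\blacksquare$

\end{document}
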